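\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\proofof}[1]{\smallskip\noindent{\it Proof of} \ref{#1}.\ }
\newcommand{\done}[1]{\hfill\fbox{\ref{#1}}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}

\title{Torsion and Winding Number\\ of Pseudo-Legendrian Knots\\ and the Tori Swept by Self-Isotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\sc Abstract}. Benedetti and Petronio showed that relative torsion classifies the pseudo-Legendrian knots in a framed isotopy class when the knot is `good' and its meridian has infinite order. We give the classification for all knots in all closed oriented 3-manifolds, and we find exactly how much of it torsion detects. Goodness turns out to be superfluous, while the assumption on the meridian is necessary. The classification involves the group of homology classes of the tori swept by the self-isotopies of the knot. We determine this group up to finite index, for every knot. Modulo spherical classes it comes from circle actions on submanifolds containing the knot. As applications we characterize the good knots with meridian of infinite order, and we answer a question of Cahn and Chernov.}

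\section*{Introduction}

Let $M$ be a closed, connected, oriented 3-manifold. A {\em pseudo-Legendrian pair} $(v,K)$ consists of a non-singular vector field $v$ on $M$ and an oriented knot $K$ nowhere tangent to $v$. The basic example is a Legendrian knot together with a field transversal to the contact planes. Two pairs are {\em pseudo-Legendrian isotopic}, or {\em weakly equivalent}, if they are joined by a path of pairs. The homotopy class of $v$ is an invariant, and so is the isotopy class of $K$ with the framing given by $v$. The problem is to tell apart pairs for which these two invariants agree.

Benedetti and Petronio~\cite{BP1} extended Turaev's torsion~\cite{Tu} to the Euler structure $\xi(v,K)$ that $v$ defines on the exterior of $K$. Comparing two such structures requires an isotopy between the knots, and the result may depend on the isotopy. Knots for which it never does are called {\em good}. The classification theorem of~\cite{BP1} (Theorem~0.2 and Proposition~4.23, relying on~\cite{BP2}) says that relative torsion is a complete invariant if $K$ is good and its meridian has infinite order in the homology of the exterior. It is also shown there that knots in homology spheres and certain hyperbolic knots are good, and the problem of finding all good knots is left open.

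Cahn and Chernov~\cite{CC} studied the relation in which the field is kept fixed, and applied it to loose Legendrian knots (see~\cite{CCC} for links). Let $e$ be the Euler class of $v^\perp$, and let $\Sigma(K)\subset H_2(M;\Z)$ be the group of classes of the tori swept by the framed self-isotopies of $K$. They proved that the knots transversal to $v$ and framed-isotopic to $K$ are classified by $\Z/\frac12e(\Sigma(K))$. They also gave sufficient conditions for this to agree with the classification of transversal immersions, and examples where it does not. We know of no earlier description of $\Sigma(K)$ for a general knot.

Our first result removes both assumptions from the theorem of Benedetti and Petronio. Define non-negative integers $o$, $\nu$, $\sigma$ by
$$o\Z=\{K\cdot S\},\qquad \nu\Z=\{K\cdot S:\ e(S)=0\},\qquad \sigma\Z=\tfrac12e(\Sigma(K)),$$
where $S$ ranges in $H_2(M;\Z)$. The number $o$ is the order of the meridian, with $o=0$ meaning infinite order, and $\nu$ is a multiple of $o$.

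\begin{theorem}\label{intro:class}
The pairs whose field is homotopic to $v$ and whose knot is framed-isotopic to $K$ are classified up to weak equivalence by a relative winding number $w\in\Z/\gcd(\nu,\sigma)$, which takes all values. Such a pair has trivial torsion relative to $(v,K)$ if and only if $w\equiv0$ modulo $\gcd(o,\sigma)$. Moreover:
\begin{enumerate}
\item for a given framed knot, good or not, torsion is a complete invariant for all fields if and only if the meridian has infinite order;
\item for a given field, torsion is a complete invariant for all knots if and only if $e$ has finite order.
\end{enumerate}
\end{theorem}

The proof is homotopy-theoretic and short. The numbers $o$ and $\nu$ are read from homology, but $\sigma$ depends on the knot type, and most of the paper is devoted to $\Sigma(K)$. If a circle acts on a submanifold containing $K$, the orbit of $K$ is a singular torus whose class lies in $\Sigma(K)$. We call it an {\em orbit torus}. The next statement is informal; see Theorem~\ref{sweep:thm} for the precise one.

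\begin{theorem}\label{intro:sweep}
For every knot $K$ in every $M$, the space $\Sigma(K)\otimes\Q$ is spanned by orbit tori modulo spherical classes. If some spherical class has non-zero intersection with $K$, this space consists of the spherical classes having zero intersection with $K$. Otherwise it is spanned by the classes of certain explicit products of Dehn twists along tori, called rotations.
\end{theorem}

This solves the problem of good knots when the meridian has infinite order. For instance, if $M$ has no $S^1\times S^2$ summand, such a knot is good if and only if all its orbit tori are null-homologous. It also decides, for every $(v,K)$, whether the number of classes is finite, both for weak equivalence and for the relation of~\cite{CC}. Finally, the same methods show that the index introduced in~\cite{CC}, of which only the values $1$ and $\infty$ were known, takes all positive integer values.

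We determine $\Sigma(K)$ only up to finite index in general. A finite symmetry of the knot can contribute a fraction of an orbit torus, and we do not classify these contributions. They may affect the value of $\sigma$ when it is not zero, and the goodness of a knot whose meridian has finite order.

Some of the ideas we use have earlier sources. The formula for the effect of a self-isotopy on the winding number is in essence that of~\cite{CC}, and the computation of $\nu$ follows Pontryagin~\cite{Po}. Tori swept by {\em homotopies} of a knot were analyzed by means of Seifert pieces by Kalfagianni and Lin~\cite{KL} and by Chernov~\cite{Ch}. For isotopies we work with the decomposition of the exterior rather than that of $M$, and we must allow its tori to compress in $M$.

The paper is organized as follows. In Section~\ref{wind:sec} we define the winding number, and in Section~\ref{tors:sec} we compare it with torsion, proving Theorem~\ref{intro:class}. In Section~\ref{rot:sec} we state the structure theorem for $\Sigma(K)$ and deduce its consequences. Section~\ref{exa:sec} contains two examples. The proof of the structure theorem is longer than the others and is deferred to Section~\ref{proofs:sec}.

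\section{The winding number}\label{wind:sec}

In this section we classify pairs up to weak equivalence. Fields are always non-singular, and homology has integer coefficients unless otherwise stated. We identify $H_2(M)$ with ${\rm Hom}(H_1(M),\Z)$ by intersection. We fix a framed knot $K$, a closed tubular neighbourhood $U$, the exterior $E$, and a meridian $m$. The exact sequence $H_2(M)\to\Z\to H_1(E)$ of the pair $(M,E)$ shows that $o$ is indeed the order of $[m]$.

\paragraph{Self-isotopies}
A {\em self-isotopy} of $K$ is an ambient isotopy $F=(F_t)_{t\in[0,1]}$ with $F_0={\rm id}$ and $F_1={\rm id}$ on $U$. Every loop of framed knots based at $K$ extends to one. Its {\em sweep} $\sw(F)\in H_2(M)$ is the class of the map $K\times S^1\to M$ given by $(x,t)\mapsto F_t(x)$. The sweeps form the subgroup $\Sigma(K)$, which does not depend on the framing. The group $G(K)$ of~\cite{BP1} consists of the isotopy classes of the maps $F_1|_E$.

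\begin{lemma}\label{orth:lem}
$K\cdot S=0$ for all $S\in\Sigma(K)$.
\end{lemma}

\proofof{orth:lem}
Let $S=\sw(F)$. The torus $\{(F_t(x),t):x\in K\}$ in $M\times S^1$ has class $[K\times S^1]+S$, so its self-intersection is $\pm2K\cdot S$. A parallel of $K$ in $U$ gives a disjoint homologous torus, so this number is zero.
\done{orth:lem}

\paragraph{Degree of a homotopy}
Let $u$ be a field on $U$ which, in product coordinates, is constant and points in the direction of the framing. We call a field on $M$ {\em adapted} if it extends $u$. Every field is homotopic to an adapted one. Every pair whose knot is framed-isotopic to $K$ is weakly equivalent to a pair $(v,K)$ with $v$ adapted.

Trivialize $TM$ along $K$. A homotopy between two adapted fields then restricts to a map $K\times S^1\to S^2$. We call the degree of this map the {\em degree} of the homotopy. It is additive under concatenation. Its sign is fixed by point~2 below.

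\begin{lemma}\label{degree:lem}
Let $v$ be adapted, with Euler class $e$.
\begin{enumerate}
\item Every integer is the degree of a homotopy from $v$ to an adapted field.
\item If a homotopy from $v$ to $v'$ has degree $k$, then $\xi(v',K)-\xi(v,K)=k[m]$ in $H_1(E)$. If $k=0$ then $v$ and $v'$ are homotopic relative to $U$.
\item The degrees of the homotopies from $v$ to itself form the group $\nu\Z$.
\item If $F$ is a self-isotopy, the homotopy $(F_t^*v)$ has degree $\pm\frac12e(\sw(F))$.
\end{enumerate}
\end{lemma}

\proofof{degree:lem}
Restriction of fields to $U$ is a fibration. Its base is homotopy equivalent to the space of maps $S^1\to S^2$, whose fundamental group is $\Z$, detected by the degree. This gives point~1 and the second assertion of point~2.

For a generic homotopy $(v_t)$, the set where $v_t=-v$ is a surface in $M\times(0,1]$. Its boundary is the link in $E$ that represents the difference of the Euler structures. It meets $K\times[0,1]$ algebraically $k$ times, so this link is homologous in $E$ to $k[m]$.

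For point~3 we parallelize $M$, so that a loop of fields is a map $\psi:M\times S^1\to S^2$. Let $\omega$ generate $H^2(S^2)$ and write $\psi^*\omega=c\times1+a\times[S^1]^*$, where $2c=e$ and $a\in H^1(M)$ is dual to a class $S$. The degree of the loop is $\pm K\cdot S$. From $\omega\smile\omega=0$ we get $2c\smile a=0$, that is $e(S)=0$.

Conversely, let $e(S)=0$. We may assume that $S$ is primitive, and hence represented by a connected embedded surface. On this surface $v$ has degree zero, so after a homotopy $v$ is constant on a neighbourhood $S\times[0,1]$. Choose a map $\lambda:[0,1]^2\to S^2$ of degree one, equal to that constant on the boundary. Replacing $v(x,s)$ by $\lambda(s,t)$ on $S\times[0,1]$ gives a loop of fields for which $a$ is dual to $\pm S$.

For point~4, pull $TM$ back to the swept torus and trivialize it using $dF_t$ and the trivialization along $K$. Then $v$ becomes the map $K\times S^1\to S^2$ defined by $(F_t^*v)$. So the Euler number of $v^\perp$ on the torus is twice the degree of this map.
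\done{degree:lem}

\begin{theorem}\label{class:thm}
Let $v_0$ and $v_1$ be adapted fields joined by a homotopy of degree $k$. Then $(v_0,K)$ and $(v_1,K)$ are weakly equivalent if and only if $k\in\nu\Z+\sigma\Z$.
\end{theorem}

\proofof{class:thm}
We first show that the pairs are weakly equivalent if and only if $v_0$ is homotopic relative to $U$ to $F_1^*v_1$ for some self-isotopy $F$. The condition is sufficient, because the pairs $((F_t)_*F_1^*v_1,F_t(K))$ join $(F_1^*v_1,K)$ to $(v_1,K)$. Conversely, a weak equivalence $(v_t,K_t)$ gives a loop of framed knots. We extend it to a self-isotopy $F$ such that $F_t^*v_t=u$ along $K$. The fields $F_t^*v_t$ can then be straightened near $K$ so as to be adapted.

By points~2 and~3 of Lemma~\ref{degree:lem}, two adapted fields are homotopic relative to $U$ exactly when they are joined by a homotopy with degree in $\nu\Z$. By point~4, $v_0$ is joined to $F_1^*v_1$ by a homotopy of degree $k\pm\frac12e(\sw(F))$. The conclusion follows.
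\done{class:thm}

We define the {\em relative winding number} $w$ of the two pairs to be the class of $k$ in $\Z/\gcd(\nu,\sigma)$. The name is that used in~\cite{BP1,BP2} in the case of good knots. By the theorem and point~1 of the lemma, $w$ is a well-defined complete invariant and takes all values. This is the first assertion of Theorem~\ref{intro:class}.

\section{What torsion detects}\label{tors:sec}

In this section we complete the proof of Theorem~\ref{intro:class}.

\paragraph{Relative torsion}
Consider pairs $(v_0,K_0)$ and $(v_1,K_1)$, and let $f$ be the end of an ambient isotopy taking the first framed knot to the second. Then $\xi(v_0,K_0)$ and $f^*\xi(v_1,K_1)$ are Euler structures on the same exterior, with the same boundary pattern. Let $\delta$ be their difference. For any representation $\varphi$ for which torsion is defined, and any basis of the twisted homology, the ratio of the two torsions is $\overline\varphi(\delta)$, by~\cite[Proposition~2.2]{BP1}.

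We use the same ordering and orientation of the cells for both structures, so that the ratio has no sign ambiguity. This convention only matters when $\delta$ has order two. Torsion is defined for all complex characters, and these separate the elements of $H_1(E)$. Hence all the ratios equal $1$ if and only if $\delta=0$.

We say that the pairs have {\em trivial relative torsion} if all the ratios equal $1$ for some choice of $f$. For good knots the choice is immaterial, and we recover the notion of~\cite{BP1}.

\begin{theorem}\label{tors:thm}
In the situation of Theorem~\ref{class:thm}, the pairs have trivial relative torsion if and only if $k\in o\Z+\sigma\Z$. So the number of weak equivalence classes having trivial torsion relative to a given one is the index of $\nu\Z+\sigma\Z$ in $o\Z+\sigma\Z$.
\end{theorem}

\proofof{tors:thm}
The possible maps $f$ are the ends $F_1$ of the self-isotopies. By Lemma~\ref{degree:lem} the corresponding difference is $\delta=\big(k\pm\frac12e(\sw(F))\big)[m]$, and $[m]$ has order $o$.
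\done{tors:thm}

\paragraph{Sharpness}
The next result contains points~1 and~2 of Theorem~\ref{intro:class}.

\begin{corollary}\label{sharp:cor}
If $o=0$, or if $e$ has finite order, then pairs with homotopic fields and framed-isotopic knots are weakly equivalent if and only if they have trivial relative torsion.

On the other hand, for every framed knot with $o\neq0$ there is a field, and for every field with $e$ of infinite order there is a knot, for which infinitely many weak equivalence classes have trivial torsion relative to each other.
\end{corollary}

\proofof{sharp:cor}
Under either of the first two assumptions we have $\nu=o$.

Now suppose that $[K]\in H_1(M)$ has infinite order and that $e$ is dual to $2[K]$. Then $o\neq0$ and $\nu=0$, and $\sigma=0$ by Lemma~\ref{orth:lem}. So the index in Theorem~\ref{tors:thm} is infinite. The Euler classes of fields are exactly the elements of $2H^2(M)$, because $M$ is parallelizable and every class in $H^2(M)$ is induced by a map to $S^2$. Therefore this situation can be realized starting either from $K$ or from $v$.
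\done{sharp:cor}

\begin{remark}{\rm
In~\cite{BP1} the manifold may also have a boundary pattern. The assertion for meridians of infinite order holds in that setting too. Points~1 and~2 of Lemma~\ref{degree:lem} remain valid, since two fields compatible with the pattern are never opposite on the boundary. So $\delta=0$ forces $k=0$, and the pairs are weakly equivalent. The converse is~\cite[Proposition~4.7]{BP1}.}
\end{remark}

\section{Rotations and good knots}\label{rot:sec}

In this section we describe $\Sigma(K)\otimes\Q$. We set $\pi=\pi_1(M)$ and denote by $\calS\subset H_2(M)$ the group of spherical classes. It is the kernel of $H_2(M)\to H_2(\pi)$, and it has a basis given by the spheres of the $S^1\times S^2$ summands of $M$.

\paragraph{Orbit tori}
Let $X\subset M$ be a compact 3-dimensional submanifold with $K$ in its interior, endowed with a circle action. The action defines a map $K\times S^1\to M$, called an {\em orbit torus}. Slowing the action down in a collar outside $X$ we get a self-isotopy, so the class of an orbit torus lies in $\Sigma(K)$.

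\paragraph{Rotations}
Assume that $K\cdot\calS=0$. Then a loop $s$ in $E$ which is null-homotopic in $M$ has a linking number $\lk(s)$, namely the intersection of $K$ with any singular disc bounded by $s$.

A {\em rotation} consists of a compact connected submanifold $Y\subset M$, bounded by $r\geq1$ tori $T_1,\dots,T_r$ contained in $E$, and of a based loop $s_i$ on each $T_i$. The loops may be trivial or non-simple, and $K$ may lie inside or outside $Y$. We require the following:

\smallskip
\noindent(R) {\em for all $i,j$ and every path $a$ in $Y$ from the basepoint of $s_i$ to that of $s_j$, the loops $s_i$ and $as_ja^{-1}$ are homotopic in $M$.}
\smallskip

\noindent In other words, the $s_i$ all represent one central element $z$ of the image of $\pi_1(Y)$ in $\pi$. The homotopy in (R) is a singular annulus $A_a$ joining $s_i$ to $s_j$. Take a loop $\alpha$ in $E$ which is not contained in $Y$ and crosses each $T_i$ transversely at the basepoint. The {\em class} $c\in H_2(M)$ of the rotation is defined by
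$$\alpha\cdot c=\sum_aK\cdot A_a,$$
where $a$ runs over the arcs of $\alpha\cap Y$. We will see in Section~\ref{proofs:sec} that this is well-defined. We will also see that a power of the product of the Dehn twists along the $(T_i,s_i)$ is the end of a self-isotopy, which sweeps a non-zero multiple of $c$.

The simplest rotation has $Y=T\times[0,1]$, with a loop $s$ null-homotopic in $M$ on one side and the trivial loop on the other. We call it a {\em null twist}. Its class is $\pm\lk(s)[T]$.

\begin{theorem}\label{sweep:thm}
Let $K$ be any knot in $M$.
\begin{enumerate}
\item If $K\cdot\calS\neq0$ then $\Sigma(K)\otimes\Q=\{S\in\calS\otimes\Q:\ K\cdot S=0\}$.
\item If $K\cdot\calS=0$ then $\Sigma(K)\otimes\Q$ is spanned by the classes of the rotations.
\item In both cases, the image of $\Sigma(K)\otimes\Q$ in $H_2(M;\Q)/(\calS\otimes\Q)$ is spanned by the orbit tori. In particular, if $M$ has no $S^1\times S^2$ summand, the orbit tori generate a subgroup of finite index of $\Sigma(K)$.
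\end{enumerate}
\end{theorem}

\paragraph{Good knots}
By definition, a framed knot is good if $G(K)$ acts trivially on the Euler structures of $E$ with the boundary pattern given by the framing.

\begin{corollary}\label{good:cor}
\begin{enumerate}
\item $K$ is good if and only if $\Sigma(K)\subset o\cdot H_2(M)$. In particular, goodness does not depend on the framing.
\item If $o=0$, then $K$ is good if and only if all rotations have class zero. If moreover $M$ has no $S^1\times S^2$ summand, $K$ is good if and only if all its orbit tori are null-homologous.
\item If $o=0$ and all tori in $E$ separate $M$, then $K$ is good. This applies to every knot in a rational homology sphere, and to every hyperbolic knot with $o=0$.
\end{enumerate}
\end{corollary}

\proofof{good:cor}
Every Euler structure on $E$ with the given pattern has the form $\xi(v,K)$ with $v$ adapted. By Lemma~\ref{degree:lem}, the map $F_1$ moves it by $\pm\frac12e(\sw(F))[m]$. As $v$ varies, $\frac12e$ runs over all homomorphisms $H_2(M)\to\Z$. Since $H_2(M)$ is free, point~1 follows.

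If $o=0$ then $K\cdot\calS=0$, and point~1 says that $K$ is good if and only if $\Sigma(K)=0$. So point~2 follows from Theorem~\ref{sweep:thm}.

If all the tori $T_i$ of a rotation separate, the chain $\sum_aA_a$ has boundary $\pm\sum_i(\alpha\cdot T_i)s_i=0$. So it is a cycle, and its intersection with $K$ vanishes because $o=0$. This proves point~3.
\done{good:cor}

\paragraph{Finiteness of the number of classes}
The number of classes in the sense of~\cite{CC} is finite exactly when $\sigma\neq0$, that is, when $e$ is non-zero on the space described in Theorem~\ref{sweep:thm}. For weak equivalence we have the following.

\begin{corollary}\label{finite:cor}
There are infinitely many weak equivalence classes of pairs with field homotopic to $v$ and knot framed-isotopic to $K$ exactly in the following two cases:
\begin{enumerate}
\item $[K]$ and the dual of $e$ are non-zero and proportional in $H_1(M;\Q)$;
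\item $[K]=0$ in $H_1(M;\Q)$ and $e$ vanishes on the classes of all rotations.
\end{enumerate}
\end{corollary}

\proofof{finite:cor}
We must decide when $\nu=\sigma=0$. We have $\nu=0$ if and only if $[K]$ is a rational multiple of the dual of $e$. If this multiple is non-zero then $\sigma=0$ by Lemma~\ref{orth:lem}. If it is zero we apply Theorem~\ref{sweep:thm}(2).
\done{finite:cor}

\section{Two examples}\label{exa:sec}

In both examples we use the following theorem of Myers~\cite{My}, combined with hyperbolization: in a compact orientable 3-manifold bounded by tori, or closed, every loop is homotopic to a knot with hyperbolic complement.

\paragraph{The index of Cahn and Chernov}
Fix $v$, and consider the knots transversal to $v$ which are framed-isotopic to $K$ and homotopic to $K$ through transversal immersions. By~\cite[Corollary~3]{CC}, the number of their transversal isotopy classes is the index of $\sigma\Z$ in the group of values of $\frac12e$ on the tori swept by framed self-homotopies of $K$. It is asked in~\cite{CC} whether this index can be different from $1$ and $\infty$.

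\begin{proposition}\label{index:prop}
Let $B$ be a closed orientable surface of genus at least two. There is a knot $K$ in $B\times S^1$ for which, as the field varies, the index takes every positive integer value.
\end{proposition}

\proofof{index:prop}
Choose simple closed curves $b,b'$ on $B$ which cross once. Let $N$ be a regular neighbourhood of the torus $T=b\times S^1$. Let $K\subset N$ be homotopic in $N$ to the fibre, with hyperbolic complement in $N$. We claim that $\Sigma(K)=\Z[T]$.

Rotating $N$ in the direction of $b$ gives an orbit torus of class $\pm[T]$. Conversely, let $F$ be a self-isotopy. The JSJ tori of $E$ are the two components of $\partial N$, so after taking a power of $F$ we can assume that $F_1$ is the identity near them. We apply Lemma~\ref{core:lem} below to these two tori. Neither of them separates, so there are no tails. The centre of $\pi$ lies in $\pi_1(N)$, so the lemma shows that the loop traced by a point of $K$ belongs to $\pi_1(N)$. Since $M$ is aspherical, $\sw(F)$ is then a multiple of $[T]$. The class $[T]$ is primitive, so the same holds before taking the power, and the claim follows.

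Given $n\geq1$, choose an adapted field with $\frac12e(T)=n$ and $\frac12e(b'\times S^1)=1$. Then $\sigma=n$. Through framed immersions $K$ can be deformed to a suitably framed fibre, carried around $b'$, and deformed back. This self-homotopy sweeps $\pm[b'\times S^1]$, so the larger group is $\Z$ and the index is $n$.
\done{index:prop}

\paragraph{A hyperbolic knot which is not good}
Let $M$ be the circle bundle with Euler number $1$ over a closed orientable surface $B$ of positive genus. Taking preimages of curves gives an isomorphism $H_1(B)\to H_2(M)$. Let $T$ be the torus over a non-separating simple curve $b$, and fix $n\geq2$.

In the quotient of $M$ by the subgroup $\Z/n$ of the circle, choose a hyperbolic knot whose projection is homotopic to $b$ and whose preimage $K\subset M$ is connected. The second condition is achieved by adding fibres to the homotopy class. Then $K$ is hyperbolic and projects to $n[b]$, so $o=n$ and its orbit torus has class $\pm n[T]$.

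Now rotate $M$ through the angle $2\pi/n$, and then slide $U$ along itself back to its initial position. This is a self-isotopy, and its torus is covered $n$ times by the orbit torus. So its sweep is $\pm[T]$, which does not lie in $nH_2(M)$. By Corollary~\ref{good:cor}(1), $K$ is not good. Hence the assumption $o=0$ cannot be dropped from Corollary~\ref{good:cor}(3).

\section{Main proofs}\label{proofs:sec}

This section is devoted to Theorem~\ref{sweep:thm}. For a torus $T$ with a collar $T\times[0,1]$ and a class $s\in H_1(T)$, the {\em twist} along $(T,s)$ is the map $(x,t)\mapsto(x+ts,t)$ on the collar, extended by the identity and smoothed. For a connected $X\subset M$ we denote by $H_X$ the image of $\pi_1(X)$ in $\pi$. It is the stabilizer of a component of the preimage of $X$ in the universal cover $\widetilde M$.

\paragraph{Quoted results}
We use geometrization freely, together with the following facts.
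\begin{itemize}
\item[(Q1)] An orientation-preserving diffeomorphism of $M$ which induces an inner automorphism of $\pi$ has a positive power isotopic to the identity. In fact it is isotopic to a product of sphere twists, and these generate a finite group (\cite[Proposition~2.1]{HW}, \cite{Mc1}).
\item[(Q2)] Let $Y$ be compact, orientable and irreducible, with empty or toral boundary, and let $z\in\pi_1(Y)$ be central of infinite order. Then a non-zero power of $z$ is represented by the orbits of a circle action on $Y$ (\cite{Wa1}, \cite{CJ}, \cite{Ga}).
\item[(Q3)] Let $E$ be irreducible with incompressible boundary. Let $\calT$ consist of $\partial U$, the JSJ tori of $E$, and the boundaries of small fibred neighbourhoods of the singular fibres of the Seifert pieces. These tori cut $M$ into solid tori, hyperbolic pieces, and circle bundles over compact surfaces. Every diffeomorphism of $M$ which is the identity on $U$ has a positive power isotopic, relative to $U$, to a map of the following form. It is the identity near $\calT$ and on the solid tori, a product of twists along boundary-parallel tori on each hyperbolic piece, and fibre-preserving on each circle bundle (\cite{Jo}, \cite{Mc2}).
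\item[(Q4)] Consider a compact 2-orbifold whose singularities are cone points. A mapping class which induces an inner automorphism of the orbifold fundamental group has finite order. Here isotopies preserve the cone points and may rotate the boundary (\cite{MH}, \cite{ZVC}; for non-hyperbolic orbifolds this is elementary).
\end{itemize}

Commuting elements $x,y\in\pi$ determine a class $x\wedge y\in H_2(\pi)$. If this class is rationally non-zero, $x$ and $y$ generate a group isomorphic to $\Z^2$. During a self-isotopy $F$, a point of $U$ traces a loop $g\in\pi$ which commutes with $K$, and
\begin{equation}\label{wedge:eq}
\text{the image of }\sw(F)\text{ in }H_2(\pi)\text{ is }\pm K\wedge g.
\end{equation}

\proofof{sweep:thm}{\it Point 1.}
Let $S_1,\dots,S_n$ be the spheres of the $S^1\times S^2$ summands, with $K\cdot S_1\neq0$. The group $\pi$ acts with trivial edge stabilizers on the tree dual to the lifts of $S_1$, and $K$ fixes no vertex. So the centralizer of $K$ acts freely on the axis of $K$, and is cyclic. By~(\ref{wedge:eq}) all sweeps are spherical, and by Lemma~\ref{orth:lem} they have zero intersection with $K$.

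For the converse, fix $i\geq2$. Let $Z\subset M$ be the punctured connected sum of the first and the $i$-th summand. If $P$ is a one-holed torus, then $\partial(P\times D^2)$ is the connected sum of two copies of $S^1\times S^2$. Rotation of $D^2$ is a circle action on it with fixed points, so it induces an action on $Z$. Run this action twice, slowing it down in a collar outside $Z$. The final map is the square of a sphere twist, which is isotopic to the identity within the collar. We thus get a loop of diffeomorphisms of $M$, and in particular a self-isotopy.

Under this loop, the class swept by a curve $\alpha$ depends linearly on $[\alpha]\in H_1(M)$. It vanishes for curves in the complementary summand. For $\alpha\in H_1(Z)=H_1(P)$ it is $2\alpha\times S^1$, and the intersection of $\alpha\times S^1$ with $\beta\in H_1(P)$ is the intersection of $\alpha$ and $\beta$ on $P$, up to a fixed sign. A lattice of rank two has only one unimodular skew form up to sign. Hence $K$ sweeps
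$$\pm2\big((K\cdot S_1)S_i-(K\cdot S_i)S_1\big).$$
For $i=2,\dots,n$ these classes span the required space. This proves point~1, and also point~3 when $K\cdot\calS\neq0$.
\medskip

From now on we assume that $K\cdot\calS=0$.

\paragraph{Equivariant diffeomorphisms}
Let $\calA$ be the group of diffeomorphisms $\Phi$ of $\widetilde M$ which commute with $\pi$ and whose projection $f$ to $M$ is the identity on $U$. It contains the centre of $\pi$ and the ends of the lifted self-isotopies.

If $f$ fixes $x$, the {\em trace} $z_x\in\pi_1(M,x)$ is the projection of a path from a lift $\tilde x$ to $\Phi(\tilde x)$. For a path $p$ between fixed points $x$ and $y$ we have
\begin{equation}\label{trace:eq}
f(p)\simeq z_x^{-1}\,p\,z_y\quad\text{in }M.
\end{equation}
In particular $z_x$ commutes with the loops at $x$ that are fixed pointwise by $f$. Conversely, suppose that $f$ is the identity on $U$ and acts on $\pi_1(M,x_0)$, with $x_0\in\partial U$, by $\alpha\mapsto g^{-1}\alpha g$. Then $f$ has a lift in $\calA$ with trace $g$ at $x_0$.

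Let $\alpha$ be a loop in $E$ and $\tilde\alpha:\mathbb{R}\to\widetilde M$ a lift of it. The maps $\tilde\alpha$ and $\Phi\circ\tilde\alpha$ are equivariantly homotopic, and the homotopy projects to a singular annulus $A(\alpha)$ from $\alpha$ to $f(\alpha)$. Two such annuli differ by a torus with cyclic image in $\pi$, hence by a spherical class. So $K\cdot A(\alpha)$ is well-defined. It is a homomorphism on $\pi_1(E)$ which vanishes on $m$, so there is a class $c(\Phi)\in H_2(M)$ with
$$\alpha\cdot c(\Phi)=K\cdot A(\alpha).$$
Stacking annuli shows that $c:\calA\to H_2(M)$ is a homomorphism. If $\alpha$ is based at $x_0$ and the trace $g$ at $x_0$ is represented in $E$, then
\begin{equation}\label{lk:eq}
\alpha\cdot c(\Phi)=\pm\lk\big(g^{-1}\alpha g\,f(\alpha)^{-1}\big).
\end{equation}
In particular $c$ is invariant under isotopy relative to $U$. We also note:

\smallskip
\noindent$(*)$ {\em if $\Phi$ is the identity over a connected open set $X$ with $H_X=\pi$, then $c(\Phi)=0$.}
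\smallskip

A rotation $(Y;s_1,\dots,s_r)$ defines an element of $\calA$. Let $f$ be the product of the twists along the $(T_i,s_i)$, with the collars parameterized towards the inside of $Y$. A loop based outside $Y$ picks up $s_i$ when it enters through $T_i$, and $s_j^{-1}$ when it leaves through $T_j$. By (R) its class in $\pi$ is unchanged. So $f$ has a lift in $\calA$ with trivial trace outside $Y$ and trace $z$ inside. For this lift, $A(\alpha)$ is made of the annuli $A_a$. Hence the class of the rotation is well-defined, and equals the value of $c$ on this lift, up to sign. We use the word rotation for this element of $\calA$ too, and we denote by $\calR\subset H_2(M;\Q)$ the span of the classes of the rotations.

If $\zeta\in\pi$ is central then $c(\zeta)\in\calR$. Indeed, let $Y$ be the complement of a solid torus in $E$ whose core represents $\zeta$, and let $s_1$ be a longitude. This rotation agrees with $\zeta$ over $Y$, and $(*)$ applies to their quotient.

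\begin{lemma}\label{lift:lem}
If $\Phi$ is the end of the lift of a self-isotopy $F$, then $c(\Phi)=\pm\sw(F)$. Every element of $\calA$ has a positive power of this form. In particular $\calR\subset\Sigma(K)\otimes\Q$.
\end{lemma}

\proofof{lift:lem}
We can take $A(\alpha)$ to be the annulus swept by $\alpha$ under $F$. In $M\times[0,1]$ the graphs of the motions of $K$ and $\alpha$ are disjoint. The first graph differs from $K\times[0,1]$ by a cycle of class $\pm\sw(F)$. Intersecting with the second graph we get $K\cdot A(\alpha)=\pm\alpha\cdot\sw(F)$, with a universal sign.

Now let $\Phi\in\calA$. By~(\ref{trace:eq}) and (Q1), some $f^n$ is the end of a self-isotopy. The end of its lift differs from $\Phi^n$ by a central element $\zeta$ of $\pi$. If $\zeta$ has finite order, a further power removes it. Otherwise $M$ is irreducible or $S^1\times S^2$. Then a non-zero power of $\zeta$ is the trace of a circle action on $M$, by (Q2) in the first case and obviously in the second.
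\done{lift:lem}

\paragraph{Core and tails}
A finite family of disjoint tori cuts $M$ into {\em pieces}. The next lemma controls the traces on the tori, which may well be compressible.

\begin{lemma}\label{core:lem}
Let $\Phi\in\calA$, and let $f$ be the identity near a finite family $\calT$ of disjoint tori in $E$. After multiplying $\Phi$ by a central element of $\pi$, there are disjoint submanifolds $W_1,\dots,W_p$, each bounded by a single torus of $\calT$, such that:
\begin{enumerate}
\item $H_{W_i}=H_{\partial W_i}$ for all $i$;
\item if a piece or a torus of $\calT$ is not contained in any $W_i$, then $\Phi$ maps each component of its preimage in $\widetilde M$ to itself.
\end{enumerate}
Moreover we can make $f$ the identity on the $W_i$, without changing $c(\Phi)$ and without changing $\Phi$ over their complement.
\end{lemma}

We call the $W_i$ {\em tails}, and we call {\em core} the pieces and tori of point~2. So the trace on a core torus $T$ lies in $H_T$, and the traces on a core piece $Y$ lie in $H_Y$.

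\proofof{core:lem}
The graph dual to the preimage of $\calT$ in $\widetilde M$ is a tree. Both $\pi$ and $\Phi$ act on it without inversions, and the actions commute.

Suppose first that $\Phi$ fixes no vertex. Then it translates along an axis, and $\pi$ acts on this axis by translations. Let $T$ be the torus below an edge of the axis. The kernel of the action on the axis is the Abelian group $H_T$. The trace $z$ on $T$ moves this edge as $\Phi$ does, so $\pi=H_T\rtimes\langle t\rangle$ and $z=yt^k$ with $y\in H_T$. Since $z$ commutes with $H_T$, so does $t^k$. Hence $t^k$ is central, and $t^{-k}\Phi$ fixes the axis.

We may therefore assume that the fixed set of $\Phi$ is non-empty. It is then a $\pi$-invariant subtree. Consider an edge which leaves this subtree, and the half-tree beyond it. Any translate of the half-tree is equal to it or disjoint from it, and its stabilizer is that of the edge. So the corresponding region of $\widetilde M$ projects to a submanifold $W$, bounded by one torus, with $H_W=H_{\partial W}$. These submanifolds are the tails.

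Finally, let $W$ be a tail and let $f_W$ be equal to $f$ on $W$ and to the identity elsewhere. The trace on $\partial W$ commutes with $H_{\partial W}=H_W$. By~(\ref{trace:eq}), $f_W$ therefore acts trivially on $\pi$, based on $\partial W$. So it has a lift $\Phi_W\in\calA$ which is the identity over the complement of $W$. The loops in this complement generate $\pi$, so $c(\Phi_W)=0$ by $(*)$. We replace $\Phi$ by $\Phi\Phi_W^{-1}$.
\done{core:lem}

\begin{lemma}\label{twist:lem}
If $\Phi\in\calA$ and $f$ is a product of twists along disjoint tori in $E$, then $c(\Phi)\in\calR$.
\end{lemma}

\proofof{twist:lem}
We apply Lemma~\ref{core:lem} to a family containing one parallel torus next to each twisting collar. We enlarge each tail so that it includes the twisting collar next to its boundary, and we make $f$ the identity on the enlarged tails. If there are no core tori, $f$ is now the identity and $\Phi$ is a central element of $\pi$, so we are done.

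Otherwise let $Y$ be a core piece, and let $Y^+$ be its union with the adjacent tails. On $Y^+$ the map $f$ is the identity, apart from twists next to the core tori. Let $z$ be the trace away from these twists. It commutes with $H_{Y^+}$. If $T$ is a boundary torus of $Y^+$, the trace on $T$ lies in $H_T$, and it differs from $z$ at most by the twisting curve. So $z$ is represented by a loop on $T$. These loops define a rotation with trace $z$ on a slightly shrunk copy of $Y^+$.

We divide $\Phi$ by these rotations, one for each core piece. The result has trivial trace on all core pieces, and up to isotopy its projection consists of one twist along each core torus. Applying~(\ref{trace:eq}) to a short arc across such a torus, we see that the twisting curve is null-homotopic in $M$. So the result is a product of null twists.
\done{twist:lem}

\paragraph{Circle bundle pieces}
Assume that $E$ is irreducible with incompressible boundary. Let $\Phi\in\calA$ be in the form given by (Q3), and apply Lemma~\ref{core:lem} to the family $\calT$ of (Q3). On a circle bundle $f$ may induce a complicated map of the base, for instance a pseudo-Anosov one. We show that this map can be undone by rotations.

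\begin{lemma}\label{bundle:lem}
Let $Y$ be a core piece which is a circle bundle over a surface $B$. There are an integer $n>0$ and a product $\Psi$ of rotations such that $\Psi\Phi^n$ induces on $B$ a product of twists along boundary-parallel curves, up to isotopy relative to $\partial B$. The projection of $\Psi$ is supported in $Y$ and fibre-preserving, and $\Psi$ satisfies point~2 of Lemma~\ref{core:lem}.
\end{lemma}

\proofof{bundle:lem}
Let $b_i$ be the boundary circles of $B$, let $T_i$ be the tori over them, and let $h$ be the class of the fibre.

{\em Step 1: an orbifold group.} The kernel of $\pi_1(Y)\to\pi$ is the fundamental group of a component $\widetilde Y$ of the preimage of $Y$. Each boundary component of $\widetilde Y$ separates $\widetilde M$. Collapsing each complementary region to a point, we get a $\pi_1$-surjective map from $\widetilde M$ to $\widetilde Y$ with its boundary components coned off. So the latter space is simply connected. It follows that the kernel is normally generated by the kernels of the maps $\pi_1(T_i)\to\pi$.

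Hence $Q=H_Y/\langle h\rangle$ is obtained from $\pi_1(B)$ by imposing the relations $b_i^{n_i}=1$, for the circles $b_i$ of finite order $n_i$ in $Q$. So $Q$ is the group of the orbifold $\widehat B$ obtained by capping each such $b_i$ with a disc having a cone point of order $n_i$. Since $Y$ is a core piece, $f$ induces an inner automorphism of $Q$.

Call $b_i$ {\em plain} if $n_i=1$. In this case $H_{T_i}=\langle h\rangle$. Number the plain circles $b_1,\dots,b_k$ so that those below core tori come first. For $0\leq j\leq k$, let $B_j$ be $B$ with $b_{j+1},\dots,b_k$ capped by discs. We regard the remaining boundary circles as punctures. Let $\Mod(B_j)$ be the group of mapping classes which fix each puncture and the local orientation there, and let $\phi_j\in\Mod(B_j)$ be induced by $f$. Our aim is to make $\phi_k$ trivial.

By (Q4), after taking a power of $\Phi$ we have $\phi_0=1$. We proceed by induction and assume that $\phi_{j-1}=1$. By the Birman exact sequence (\cite{Bi}, and~\cite{Ko} in the non-orientable case), $\phi_j$ is the push of the puncture $b_j$ along an orientation-preserving loop $\gamma\in\pi_1(B_{j-1})$. It is enough to realize this push by rotations with the required properties. Curves in $B_j$ will always be isotoped off the capping discs, so that they lie in $B$.

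{\em Step 2: $T_j$ bounds a tail $W$.} The quotient of $\pi_1(B_{j-1})$ by the normal closure of the two-sided simple loops has order at most two, as one sees from the standard generators. So $\gamma$ is a product of conjugates of two-sided simple loops. The push along such a conjugate is a product of opposite Dehn twists along two curves $d',d''$, which together with $b_j$ bound a pair of pants.

Let $X$ be the union of $W$ and the part of $Y$ over this pair of pants. Since $H_W=H_{T_j}=\langle h\rangle$, the group $H_X$ is Abelian, generated by $h$ and a lift of $d'$. The loops $d'$ and $d''$, oriented in parallel, are equal in $Q$. So they have lifts to the two boundary tori of $X$ which are equal in $H_X$. These lifts define a rotation which induces the push or its inverse. Its trace is trivial outside $X$, so it satisfies point~2 of Lemma~\ref{core:lem}.

{\em Step 3: $T_j$ is a core torus.} We first show that $\gamma$ may be assumed trivial in $Q$. The torus $T_1$ is also core, so the traces on $T_1$ and $T_j$ lie in $\langle h\rangle$.

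If $j>1$, formula~(\ref{trace:eq}) shows that $f$ preserves the homotopy class in $\widehat B$ of a path from $b_1$ to $b_j$. The push multiplies this class by $\gamma$. So $\gamma=1$ in $Q$.

If $j=1$, formula~(\ref{trace:eq}) shows that $f$ acts trivially on $Q$, based on $b_1$. The push acts by conjugation by $\gamma$, so $\gamma$ is central in $Q$. If $Q$ is finite, we replace $\Phi$ by a power so that $\gamma=1$ in $Q$. If $Q$ is infinite with non-trivial centre, then $\widehat B$ is an annulus, a M\"obius band, a torus or a Klein bottle, with no cone points. In this case $\gamma^2$ is the trace of a loop of diffeomorphisms of $B_0$. Hence $\phi_1^2=1$, and it suffices to square $\Phi$. In the remaining case the centre of $Q$ is trivial.

So $\gamma$ is a product of conjugates of elements $b_i^{\pm n_i}$, where $b_i$ is a puncture of $B_{j-1}$. The push along such a conjugate is the $\pm n_i$-th power of the Dehn twist along a curve $d$ which bounds a disc containing just the two punctures $b_i$ and $b_j$. In $Q$ the curve $d$ is conjugate to $b_i^{\pm1}$, so $d^{n_i}=1$. Thus a lift of $d^{n_i}$ to the torus over $d$ equals a power of $h$ in $\pi$. Subtracting this multiple of the fibre we get a lift which is null-homotopic in $M$. The corresponding null twist induces the push or its inverse, and all its traces away from the collar are trivial.
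\done{bundle:lem}

\begin{proposition}\label{irred:prop}
If $E$ is irreducible with incompressible boundary, then $c(\calA)\subset\calR$.
\end{proposition}

\proofof{irred:prop}
We are free to take powers of $\Phi$, and to multiply it by rotations and by central elements of $\pi$. By (Q3) and Lemmas~\ref{core:lem} and~\ref{bundle:lem}, we may therefore assume the following. The map $f$ is the identity on the tails and on the solid tori. On each remaining piece it is a product of twists along boundary-parallel tori, composed, in the case of a circle bundle, with a bundle map that covers the identity of the base $B$ and is the identity on the boundary.

Up to isotopy such bundle maps form the group $H^1(B,\partial B;\Z^{\rm or})\cong H_1(B)$, where $\Z^{\rm or}$ is the orientation system of $B$. The class of a two-sided simple curve corresponds to the twist in the direction of the fibre along the torus over it. Every class in $H_1(B)$ is represented by disjoint simple curves, and twice a one-sided curve is homologous to the boundary of its neighbourhood. So twice any class is represented by disjoint two-sided curves. Hence $f^2$ is isotopic, relative to $U$, to a product of twists along disjoint tori in $E$. We conclude by Lemma~\ref{twist:lem}.
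\done{irred:prop}

\paragraph{From rotations to circle actions}
We show next that a rotation with non-spherical class can be replaced by a genuine circle action.

\begin{lemma}\label{action:lem}
If $E$ is irreducible, then the class of a rotation is, rationally and modulo spherical classes, either zero or a multiple of the class of an orbit torus.
\end{lemma}

\proofof{action:lem}
By Lemma~\ref{lift:lem} and~(\ref{wedge:eq}), the image of the class in $H_2(\pi;\Q)$ is zero if $K$ lies outside $Y$, and is $\pm K\wedge z$ otherwise. So we may assume that $K\subset Y$, and that $K$ and $z$ generate a group isomorphic to $\Z^2$.

Suppose that a boundary torus of $Y$ compresses in $E$. It does not lie in a ball, because it carries $z\neq1$. Since $E$ is irreducible, it bounds a solid torus in $E$, which lies outside $Y$ because $K\subset Y$. We add this solid torus to $Y$, which does not change $H_Y$. In this way we arrange that all boundary tori, if any are left, are incompressible in $E$. Each of them still carries $z$.

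The group $H_Y$ contains $\Z^2$ and has non-trivial centre, so it is neither cyclic nor a non-trivial free product. Let $S$ be a sphere in $Y$, and consider the action of $H_Y$ on the tree dual to the lifts of $S$ in a component of the preimage of $Y$. If $S$ did not separate $Y$, the group $H_Y$ would have $\Z$ as a free factor, which is impossible. So $S$ splits $Y$ into $Y'$ and $Y''$, and $H_Y=H_{Y'}*H_{Y''}$. One factor, say $H_{Y''}$, is trivial. Then $Y''$ contains no boundary torus, so it is bounded by $S$ alone and $\pi_1(Y'')$ injects into $\pi$. Thus $Y''$ is simply connected, and hence a ball.

So $Y$ is irreducible. It is not a solid torus, so its boundary is incompressible in $Y$. The boundary is also incompressible in the complement of $Y$, which lies in $E$. Therefore $\pi_1(Y)=H_Y$. By (Q2) there is a circle action on $Y$ whose orbits represent $z^n$ with $n\neq0$. Its orbit torus maps to $\pm n\,K\wedge z$ in $H_2(\pi)$.
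\done{action:lem}

\paragraph{Reducible exteriors}
We can now conclude.

\proofof{sweep:thm}{\it Points 2 and 3.}
We know that the orbit tori and the classes of the rotations lie in $\Sigma(K)\otimes\Q$. Let $F$ be a self-isotopy, with trace $g$ at $x_0\in\partial U$, and let $f=F_1$. Write $M=M_0\#M_1$, where $K$ lies in $M_0$ and has irreducible exterior $E_0$ there. Accordingly write $\sw(F)=S_0+S_1$ with $S_i\in H_2(M_i)$.

All spherical classes of $M_1$ belong to $\calR$. To see this, take a non-separating sphere $S\subset E$ and add to it a thin handle which runs to $K$, once around a meridian, and back. This gives a torus in $E$ homologous to $S$, carrying a loop $s$ freely homotopic to $m$. The null twist along $s$ has class $\pm[S]$.

If $\pi_1(M_0)$ is finite, then $S_0=0$ and $K$ has finite order. So $\sw(F)$ is spherical by~(\ref{wedge:eq}), and we are done. Assume that $\pi_1(M_0)$ is infinite. Then $E_0$ is not a solid torus, for otherwise $M_0$ would be $S^1\times S^2$ with $K$ meeting a sphere once. So $\partial E_0$ is incompressible, and $\pi_1(E_0)$ is a freely indecomposable, non-cyclic free factor of $\pi_1(E)$.

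The automorphism $f_*$ fixes the peripheral subgroup, so it preserves this factor by the Kurosh theorem. Since $E_0$ is aspherical, the restriction is induced by a homotopy equivalence of $E_0$ which is the identity on the boundary. By Waldhausen's theorem~\cite[Theorem~6.1]{Wa2}, this map is homotopic relative to the boundary to a diffeomorphism $f_0$. We extend $f_0$ by the identity on $U$.

Now $f_0$ acts on $\pi_1(M_0)$ as conjugation by $g$. So $g$ normalizes the non-trivial free factor $\pi_1(M_0)$ of $\pi$, and hence belongs to it. This has two consequences. First, $K\wedge g$ lies in $H_2(\pi_1(M_0))$, so $S_1$ is spherical. Second, $f_0$ has a lift $\Phi_0$ with trace $g$ in the group $\calA$ of the pair $(M_0,K)$. Comparing formula~(\ref{lk:eq}) in $M$ and in $M_0$, for loops in $E_0$, we get $S_0=\pm c(\Phi_0)$.

By Proposition~\ref{irred:prop}, $S_0$ is a rational combination of classes of rotations in $M_0$. By Lemma~\ref{action:lem}, modulo spherical classes it is also a rational combination of orbit tori in $M_0$.

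It remains to transfer these objects to $M$. Each is carried by a submanifold of $M_0$ which misses some interior point of $E_0$. This is automatic if the submanifold has boundary, and for a circle action on the whole of $M_0$ we delete an invariant neighbourhood of a principal orbit disjoint from $U$. By an isotopy of $M_0$ fixed on $U$ we can then move the submanifold off the ball used to form the connected sum. It becomes a rotation, or a circle action, in $M$, with the same class in $H_2(M_0)\subset H_2(M)$. This proves points~2 and~3.
\done{sweep:thm}

\end{document}
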